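\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\pa{\partial}
\def\e{\epsilon}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cA{\mathcal{A}}
\newcommand{\head}[1]{\medskip\noindent\underline{\bf #1} :\ }

\title{Null-states of soft-operators : A proof of the decoupling rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Banerjee and Pandey proposed that a null-state of a soft operator decouples from the $S$-matrix exactly when it is invariant under a large gauge transformation. The evidence for this rule comes from the known soft photon, gluon and graviton factors. We prove it for every integer spin $l\geq1$, every order of the soft expansion and every dimension $D\geq4$, with hard particles of any mass and spin. Decoupling follows from the pole structure that every tree amplitude has, and no soft-theorem is assumed. Poincar\'e invariance and a non-zero leading soft term then exclude all further linear relations, including non-local ones. At the orders with no gauge transformation, the lowest null-state obeys an exact factorisation formula. For $D\geq5$ we also prove their conjecture that decoupling is necessary for a Lorentz invariant Ward identity, and we find the unique soft-charge at each order. In particular, the higher-spin parameters of the $w_{1+\infty}$ tower cannot be arbitrary tensor fields above four dimensions.
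\end{abstract}

\section{Soft-operators}

A massless particle in $D=n+2$ dimensions has momentum $\omega q(x)$, where $x$ is a point of the celestial sphere $S^n$. Let its spin be an integer $l\geq1$, and contract its polarisation indices with a null vector $e\in\mathbb{C}^n$. As in \cite{BP}, we assume that its annihilation operator has the expansion
\be\label{exp}
A(\omega,x,e)=\sum_{s\geq0}\omega^{s-1}S^{(s)}(x,e)
\ee
up to the order under discussion. The soft operator $S^{(s)}$ is a conformal primary of dimension $\Delta=1-s$ and spin $l$. We write $\cE(s,l)$ for the space of all tensor distributions on $S^n$ with this transformation law. Equivalently, an element of $\cE(s,l)$ is a function $S(q,\e)$ of the null momentum and the polarisation vector. It has degree $s-1$ in $q$ and degree $l$ in $\e$, and it satisfies
\be\label{ward}
S(q,\e+\alpha q)=S(q,\e).
\ee
Our conventions are in section \ref{conv}. We need two definitions.

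1) For a smooth test tensor $\varphi$ on the sphere, let $S^{(s)}[\varphi]=\int\varphi\cdot S^{(s)}$. This operator \emph{decouples} if all its matrix elements between hard $in$ and $out$ states vanish. A smeared descendant is the special case where $\varphi$ is a derivative of another test function, so null-states are included. A descendant that gives contact terms does not decouple in this sense.

2) Take all hard momenta $p_k$ to be outgoing, with no two proportional. The matrix element $S=\langle out|S^{(s)}|in\rangle$ is \emph{local} if
\be\label{loc}
\boxed{S(q,\e)=\sum_k\frac{N_k(q,\e)}{p_k\cdot q}}
\ee
where each $N_k$ is a homogeneous polynomial of degree $s$ in $q$ and $l$ in $\e$. Only the sum has to satisfy \eqref{ward}. A term without a pole can be absorbed into any $N_k$.

At generic hard momenta, every tree amplitude is local at every order $s$. The only factors singular at $\omega=0$ are the propagators $1/(2\omega\,p_k\cdot q)$, and a diagram contains at most one of them. All other factors have Taylor expansions in $\omega q$. At loop level \eqref{loc} is a hypothesis. It holds, for example, for the leading and subleading soft graviton in $D\geq5$ \cite{Sen}. We do not treat the logarithmic terms \cite{SahooSen,Sahoo} that loops can add to \eqref{exp}.

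\section{Universal properties of soft-operators of any spin and order}

Let $\cD=e\cdot\pa_x=\e\cdot\pa_q$. The first property stated in \cite{BP} concerns the existence of a gauge transformation, meaning a shift of $S^{(s)}$ by a primary descendant of another primary. The known classification of primary descendants settles this (see section \ref{symm}). There are two cases.

\head{Case-A} $s\geq l$. There is no gauge transformation. For $s>l$ the soft operator has the null-state $\cD^{s-l}S^{(s)}$, of dimension $1-l$ and spin $s$.

\head{Case-B} $s<l$. There is exactly one gauge transformation,
\be\label{gauge}
S^{(s)}\rightarrow S^{(s)}+\cD^{l-s}\xi,\qquad \xi\in\cE(l,s).
\ee
A field of the form $\cD^{l-s}\xi$ is called \emph{pure-gauge}.

\medskip
The second property is the decoupling rule. It says that no null-state decouples in Case-A, and that exactly the gauge-invariant ones decouple in Case-B. Theorems 1 and 2 prove it, with all the operators $S^{(s)}[\varphi]$ in place of null-states.

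\head{Theorem 1 (Decoupling and factorisation)} \emph{Let $D\geq4$ and let $S$ be local. Define}
\be\label{rho}
\boxed{v_k=(p_k\cdot\e)\,q-(p_k\cdot q)\,\e,\qquad \rho_k(q,\e)=\frac{N_k(v_k,q)}{(p_k\cdot q)^{s+1}}}
\ee
\emph{Then the following hold away from the directions of massless hard particles. In Case-A,}
\be\label{A}
\boxed{\cD^{s-l}S=(-1)^{s-l}\,(s-l)!\,\sum_k\rho_k}
\ee
\emph{In Case-B,}
\be\label{B}
\boxed{S=\cD^{l-s}\Lambda,\qquad \Lambda=\frac{1}{(l-s-1)!}\sum_k\rho_k\ln|p_k\cdot q|}
\ee
\emph{and}
\be\label{cons}
\cD^{l-s}\rho_k=0,\qquad \sum_k\rho_k=0 .
\ee
\emph{If $D\geq5$ or $s=0$, then \eqref{B} holds on the whole sphere with no contact terms. In Case-B, for every $D\geq4$, each gauge-invariant $S^{(s)}[\varphi]$ has vanishing matrix element.}

\medskip
In \eqref{rho}, $v_k$ takes the place of the momentum and $q$ takes the place of the polarisation. Since $p_k\cdot v_k=0$, the function $\rho_k$ depends only on the residue at the $k$-th pole. That residue is built from an on-shell three-point amplitude and an amplitude without the soft particle. So \eqref{A} is a soft-theorem for the null-state at every order.

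\head{Theorem 2 (Nothing else decouples)} \emph{Let $D\geq4$. Assume that the $S$-matrix is Poincar\'e invariant and that $S^{(0)}$ has a non-zero matrix element. In $D=4$ assume also that the matrix elements of $S^{(0)}$ are local. Suppose that $S^{(s)}[\varphi]$ decouples. Then $\varphi=0$ in Case-A, and $S^{(s)}[\varphi]$ is invariant under \eqref{gauge} in Case-B.}

\medskip
The third result is about Ward identities. The parameter $\tau$ of the symmetry at order $s$ has dimension $1-l$ and spin $s$, so it lies in $\cE(l,s)$. This covers large $U(1)$ transformations, supertranslations, superrotations and the four-dimensional higher-spin towers \cite{FPR,CP}.

Let $T\subset\cE(l,s)$ be a closed Lorentz invariant space of smooth parameters. Let $W\subset\cE(s,l)$ be the closed span of the matrix elements of $S^{(s)}$. A \emph{soft-charge} is an expression $Q(\tau,S)=\int(\mathcal{O}\tau)\cdot S$, where $\mathcal{O}$ is any continuous linear map from $T$ to smooth tensors. It need not be a differential operator. The hard part of a Ward identity is Lorentz covariant, so the soft part must obey \cite{BPP}
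\be\label{inv}
Q(g\tau,gS)=Q(\tau,S)\qquad\text{for all }\tau\in T,\ S\in W,\ g\in SO_0(n+1,1).
\ee

\head{Theorem 3 (Decoupling is necessary)} \emph{Let $D\geq5$. A non-zero soft-charge obeying \eqref{inv} exists if and only if $T$ and $W$ are as follows.}
\begin{center}
\begin{tabular}{c|c|c}
 & parameters $T$ & matrix elements $W$\\ \hline
$s<l$ & all fields & all pure-gauge fields\\
$s=l$ & all fields & all fields\\
$s>l$ & all fields of the form $\cD^{s-l}f$ & all fields
\end{tabular}
\end{center}
\emph{It is then unique up to normalisation and is given by \eqref{Q}. Its values determine $S$ when $s\leq l$, and they determine $\cD^{s-l}S$ when $s>l$.}

\medskip
Theorem 3 does not assume locality.

\section{Consequences of locality}

This section proves Theorem 1. Until section \ref{dist} the coefficients of $N_k$ are treated as numbers.

The vector $v_k$ is linear in $q$, linear in $\e$, and unchanged by $\e\to\e+\alpha q$. Therefore $\rho_k$ obeys \eqref{ward}, has degree $l-1$ in $q$, and is a polynomial of degree $s$ in $\e$. So it is a symmetric traceless tensor field of dimension $1-l$ and spin $s$.

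\subsection{The matrix element along a complex null line}

Set
\be
a_k=p_k\cdot q,\qquad b_k=p_k\cdot\e,\qquad t_k=-a_k/b_k .
\ee
For generic $(x,e)$ the $t_k$ are finite, non-zero and distinct. Indeed, $t_i=t_k$ means $\cD(a_i/a_k)=0$. If this held identically, the real function $a_i/a_k$ would be constant and $p_i$ would be proportional to $p_k$. It is enough to prove the identities at generic points, since they extend by continuity.

Because $e^2=0$, we have $q(x+te)=q+t\e$ and $\e(x+te,e)=\e$. Define $F(t)=S(q+t\e,\e)$. Equation \eqref{ward} is a rational identity, so it holds for complex $x$. At momentum $q+t\e$ it lets us replace $\e$ by $\e-(q+t\e)/t=-q/t$. This gives two expressions for the same function,
\be\label{two}
F(t)=\sum_k\frac{N_k(q+t\e,\e)}{a_k+tb_k}=\frac{1}{(-t)^l}\sum_k\frac{N_k(q+t\e,q)}{a_k+tb_k}.
\ee
The first shows that the only poles of $F$ are simple poles at the $t_k$. The second shows that
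\be\label{large}
F(t)=O(t^{\,s-l-1})\qquad\text{as }t\to\infty .
\ee
Now $q+t_k\e=v_k/b_k$. Computing the residue $c_k$ of $F$ at $t_k$ from both expressions gives
\be\label{res}
c_k=\frac{N_k(v_k,\e)}{b_k^{\,s+1}}=(-t_k)^{s+1-l}\rho_k .
\ee
Hence
\be\label{pf}
\boxed{F(t)=\sum_k\frac{c_k}{t-t_k}+\Pi(t)}
\ee
where $\Pi$ is a polynomial of degree less than $s-l$. In particular $\Pi=0$ for $s\leq l$.

\subsection{Case-A or factorisation}

Differentiate \eqref{pf} $s-l$ times at $t=0$. The polynomial drops out, and
\be
\cD^{s-l}S=(-1)^{s-l}(s-l)!\sum_k\frac{c_k}{(-t_k)^{s-l+1}} .
\ee
By \eqref{res} this is \eqref{A}.

\subsection{Case-B or decoupling}

Put $\kappa=l-s\geq1$. Equation \eqref{res} can be written as
\be\label{rho2}
\rho_k=a_k^{\kappa-1}\,\frac{c_k}{b_k^{\kappa-1}} .
\ee
We have $\cD a_k=b_k$ and $\cD b_k=\cD\e=\cD v_k=0$, and so $\cD c_k=0$. It follows that $\cD^\kappa\rho_k=0$. The $\kappa$-th derivative of $a^{\kappa-1}\ln|a|$ is $(\kappa-1)!/a$, so also
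\be
\cD^\kappa\big(\rho_k\ln|a_k|\big)=(\kappa-1)!\,\frac{c_kb_k}{a_k}=(\kappa-1)!\,\frac{c_k}{-t_k}.
\ee
Summing over $k$ and using \eqref{pf} at $t=0$ gives \eqref{B}.

By \eqref{large}, $t^{\kappa-1}F(t)=O(t^{-2})$, so the residues of this function add up to zero. They are $t_k^{\kappa-1}c_k=(-1)^{\kappa-1}\rho_k$. This proves $\sum_k\rho_k=0$. As a result the logarithms do not spoil the homogeneity of $\Lambda$ in $q$, and $\Lambda$ is a primary field on the sphere.

Next we exclude contact terms. Equation \eqref{res} is equivalent to
\be\label{div}
b_k^{\,l}\,N_k(v_k,q)=a_k^{\,l}\,N_k(v_k,\e),
\ee
which for fixed $e$ is an identity between polynomials in $x$. Here $a_k\propto y_k^2+|x-x_k|^2$ and $b_k\propto e\cdot(x-x_k)$, with $y_k=0$ for a massless particle. Unless $n=2$ and $y_k=0$, the quadratic polynomial $a_k$ is irreducible, and so $a_k^l$ divides $N_k(v_k,q)$. The same conclusion holds for $n=2$, $y_k=0$ and $s=0$. In that case $N_k(v_k,q)$ does not depend on $e$, and the two helicities in \eqref{div} show that it is divisible by both $(z-z_k)^l$ and $(\bar z-\bar z_k)^l$.

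So, for $D\geq5$ or $s=0$, $\rho_k$ is $a_k^{\kappa-1}$ times a polynomial in $x$. Near a massless particle, the derivatives of $\rho_k\ln|a_k|$ of order less than $\kappa$ grow at most logarithmically. Those of order $\kappa$ are $O(|x-x_k|^{-1})$. Integration by parts therefore leaves no boundary term at $x_k$, and \eqref{B} holds in the sense of distributions.

If $S^{(s)}[\varphi]$ is gauge-invariant, we now get $\int\varphi\cdot S=\int\varphi\cdot\cD^\kappa\Lambda=0$. In the remaining case, $D=4$ with $1\leq s<l$, the only gauge-invariant operator is zero (section \ref{four}).

\subsection{Momentum conservation}\label{dist}

In an $S$-matrix element the coefficients of $N_k$ contain $\delta^D(\sum p_k)$ and its derivatives. They are therefore distributions in the hard momenta. The proof above still applies, for the following reasons.

Work on a small open set of $(x,e,\{p_k\})$ where $a_k$, $b_k$ and $t_i-t_k$ do not vanish. Clearing denominators in \eqref{two} gives an identity between polynomials in $t$ with distributional coefficients. To obtain \eqref{large}--\eqref{pf} we only compare coefficients, substitute the smooth functions $t=t_k$, and divide by non-vanishing smooth functions. All these operations are defined on distributions. The resulting identities are polynomial in $(x,e)$ once denominators are cleared, so they extend to all $(x,e)$.

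The divisibility step says that multiplication by $b_k^l$ is injective on polynomials of bounded degree modulo $a_k^l$, with both helicities taken together when $n=2$. This is a linear map between finite-dimensional spaces that depends smoothly on $p_k$. It has a smooth left inverse, so it is also injective on distributions. Finally, the estimates near $x_k$ apply after smearing over the hard momenta at fixed $x-x_k$. This completes the proof of Theorem 1.

\subsection{Locality cannot be dropped}

For three linearly independent massive momenta, consider
\be
S=\frac{p_1\cdot\e}{p_3\cdot q}-\frac{(p_1\cdot q)(p_2\cdot\e)}{(p_2\cdot q)(p_3\cdot q)}=\frac{a_1}{a_3}\,\cD\ln\Big|\frac{a_1}{a_2}\Big| .
\ee
This is Lorentz covariant, obeys \eqref{ward}, and has the quantum numbers of the leading soft photon. Its field strength $d(a_1/a_3)\wedge d\ln|a_1/a_2|$ is not zero. All its poles are simple, but two of them occur in the same term, which \eqref{loc} forbids.

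\section{Consequences of Poincar\'e invariance}

This section proves Theorem 2. We use the round sphere, $q=(1,\hat x)$. In this frame the spaces $\cE(s,l)$ with fixed $l$ consist of the same tensor fields, and they differ only in the action of boosts.

Let $W_s\subset\cE(s,l)$ be the weakly closed span of the matrix elements of $S^{(s)}$ between wave packets. The wave packets may be restricted to generic hard momenta. Lorentz invariance of the $S$-matrix makes $W_s$ an invariant subspace. Since $A$ removes momentum $\omega q$, the expansion \eqref{exp} gives
\be
[P^\mu,S^{(s)}]=-q^\mu S^{(s-1)} .
\ee
The operator $P^0$ maps wave packets to wave packets, and $q^0=1$. So every matrix element of $S^{(s-1)}$ is a difference of two matrix elements of $S^{(s)}$, and
\be\label{chain}
\boxed{W_0\subset W_1\subset W_2\subset\cdots}
\ee

\subsection{$D\geq5$}

Under rotations, a spin-$l$ field on $S^n$ splits into tensor harmonics $H_{jm}$. These have $SO(n+1)$ highest weight $(j,m,0,\dots)$ with $j\geq l\geq|m|$, and each occurs once. For $n\geq4$ we have $m\geq0$, while for $n=3$ both signs occur. The following description of the invariant subspaces is classical \cite{Hirai,Dobrev}. A proof is included in section \ref{sub}.

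\head{Lemma} \emph{Let $n\geq3$ and $s,l\geq0$, and consider the closed Lorentz invariant subspaces of $\cE(s,l)$.}

(a) \emph{If $s>l$, the only proper non-zero one is the finite-dimensional space $\cF$ spanned by the harmonics with $j<s$.}

(b) \emph{If $s=l$, there is no proper non-zero one.}

(c) \emph{If $s<l$, every non-zero one contains the invariant subspace $\cG$ spanned by the harmonics with $|m|\leq s$. For $n\geq4$, $\cG$ is the only proper non-zero one.}

(d) \emph{If $s<l$, the map $\cD^{l-s}:\cE(l,s)\to\cE(s,l)$ has kernel $\cF\subset\cE(l,s)$ and image $\cG$.}

\medskip
By assumption $W_0\neq0$. By (c), it contains harmonics with arbitrarily large $j$. By \eqref{chain}, so does every $W_s$. The Lemma now gives
\be
\boxed{W_s=\cE(s,l)\ \text{ in Case-A},\qquad W_s\supset\cG\ \text{ in Case-B}}
\ee
If $S^{(s)}[\varphi]$ decouples, then $\varphi$ annihilates $W_s$. In Case-A this forces $\varphi=0$. In Case-B, $\varphi$ annihilates all pure-gauge fields, which is gauge invariance. This proves Theorem 2 for $D\geq5$.

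If the leading soft operator vanishes, as it usually does for $l\geq3$, the argument can start from any non-zero $S^{(s_0)}$ with $s_0\leq l$. The conclusion then holds for all $s\geq s_0$.

\subsection{$D=4$}\label{four}

Here a field of non-zero spin has two helicity components, and each contains every $j\geq l$ once. As shown in section \ref{sub}, each component is irreducible if $s\leq l$. If $s>l$, its only proper non-zero invariant subspace is spanned by the harmonics with $j<s$. The same holds for scalars.

For $s<l$, the map $\cD^{l-s}$ is therefore onto the harmonics of each helicity. When $s\geq1$, the two helicities of the gauge parameter are independent. The pure-gauge fields are then dense, and no non-zero $S^{(s)}[\varphi]$ is gauge-invariant.

When $s=0$ the parameter is a single scalar. The pure-gauge fields form one irreducible representation $\cE(l,0)/\cF$, which projects onto the harmonics of both helicities. By Theorem 1, $W_0$ lies in this representation. Since $W_0\neq0$, it is all of it. This proves Theorem 2 for $s=0$.

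For $s\geq1$, the Casimir operator $h(h-1)-\bar h(\bar h-1)$ takes the distinct values $\mp ls$ on the two helicities. So $W_s$ is the direct sum of its two helicity parts. By \eqref{chain} each part contains arbitrarily large $j$. Hence $W_s=\cE(s,l)$, and nothing decouples. This completes the proof of Theorem 2.

\section{Consistency with soft-theorems}

We now evaluate \eqref{rho} on known soft factors. Below, $\cA$ is the amplitude without the soft particle, including its delta function. Overall constants are omitted.

\subsection{Leading order or $U(1)$ and Supertranslation}

Weinberg's theorem \cite{Weinberg} has $N_k=g_k(p_k\cdot\e)^l\cA$, where $g_k$ is the coupling. Then
\be
\rho_k=g_k(p_k\cdot q)^{l-1}\cA .
\ee
For $l=1,2$, equation \eqref{B} reproduces the potentials found in \cite{BP}. The condition $\sum_k\rho_k=0$ is conservation of charge for $l=1$, and of momentum with equal couplings for $l=2$.

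\subsection{Subleading soft graviton or Superrotation}

Here $N_k=(p_k\cdot\e)\,q_\mu\e_\nu J_k^{\mu\nu}\cA$, where $J_k$ includes spin \cite{CS}. Since $(v_k)_\mu q_\nu J_k^{\mu\nu}=(p_k\cdot q)\,q_\mu\e_\nu J_k^{\mu\nu}$, we find
\be
\Lambda=\sum_k\ln|p_k\cdot q|\;q_\mu\e_\nu J_k^{\mu\nu}\cA .
\ee
The condition $\sum_k\rho_k=0$ is conservation of angular momentum. The gauge-invariant null-state is the linearised Weyl tensor of $S_{ab}$ for $D\geq6$, and its linearised Cotton tensor for $D=5$.

\subsection{All higher orders}

Let the hard particles be scalars, and suppose that the only state exchanged at the $k$-th pole is the $k$-th scalar itself. The residue of the amplitude is then $g_k(p_k\cdot\e)^l\cA(p_k+\omega q)$. So, on the pole, $N_k=g_k(p_k\cdot\e)^l(q\cdot\pa_{p_k})^s\cA/s!$. Equation \eqref{A} becomes
\be\label{tower}
\boxed{\cD^{s-l}S=(-1)^{s-l}\,\frac{(s-l)!}{s!}\sum_k\frac{g_k}{(p_k\cdot q)^{s-l+1}}\,\big(v_k\cdot\pa_{p_k}\big)^s\cA}
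\ee
The operator $v_k\cdot\pa_{p_k}$ is the orbital angular momentum contracted with $q$ and $\e$. It annihilates $v_k$ and $p_k\cdot q$, so there is no ordering ambiguity. For $s=l=1$ this is Low's theorem \cite{Low}. For $s=l=2$ it is the sub-subleading theorem of \cite{CS}.

For $s>l$ and $D\geq5$, equation \eqref{A} fixes $S$ up to an element of $\cF$. Consider the polynomials with $l$ factors of $q^{[\mu}\e^{\nu]}$ and $s-l-1$ further factors of $q$. They span a non-zero finite-dimensional invariant subspace, so by the Lemma they span $\cF$. Such terms have no poles and come from contact interactions. Thus \eqref{A} contains everything that the residues can determine.

\section{Construction of the soft-charge}

We now prove Theorem 3. Let $L=\max(s,l)$ and $r=\min(s,l)$. Write the two arguments of $Q$ in terms of fields $f,f'\in\cE(L,r)$:
\be
(\tau,S)=(f,\ \cD^{l-s}f')\ \text{ if } s\leq l,\qquad (\tau,S)=(\cD^{s-l}f,\ f')\ \text{ if } s\geq l .
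\ee
Let $f_{jm}$ be the component of $f$ in $H_{jm}$. We claim that
\be\label{Q}
\boxed{
\begin{gathered}
Q=\sum_{j\geq L}\ \sum_{|m|\leq r}\beta_{jm}\int_{S^n}f_{jm}\cdot f'_{jm}\\
\beta_{jm}=\frac{(j+L+n-2)!}{(j-L)!}\ \prod_{i=0}^{|m|-1}\frac{i+L+n-2}{i-L}
\end{gathered}}
\ee

\head{Proof} Suppose that $Q$ is non-zero and invariant. One of $T,W$ lies in $\cE(L,r)$; call it $U$. The other lies in $\cE(r,L)$; call it $V$. If $r=L$, let $\cG$ denote the whole space.

The $H_{jm}$ are inequivalent self-dual representations of the rotation group. So $Q$ pairs only harmonics with equal labels. All harmonics of $V$ have $j\geq L$. Hence $U$ contains a harmonic with $j\geq L$, and by the Lemma $U$ is the whole space. Since $V\neq0$, the Lemma also gives $V\supset\cG$.

All harmonics of $U$ have $|m|\leq r$, so $Q$ is determined by its restriction to $U\times\cG$. By Schur's lemma this restriction has the form \eqref{Q} with some coefficients $\beta_{jm}$, where we set $\beta_{jm}=0$ for $j<L$.

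Let $\mathsf{B}$ be a boost generator. It connects only harmonics that differ by one unit in $j$ or in $m$, with the factors listed in \eqref{steps}. Apply invariance to $f$ and $f'$ in two such harmonics, using \eqref{steps} for the space $\cE(L,r)$. Invariance is then equivalent to
\begin{align}
(j+1-L)\,\beta_{j+1,m}&=(j+L+n-1)\,\beta_{jm},\\
(m-L)\,\beta_{j,m+1}&=(m+L+n-2)\,\beta_{jm},\qquad 0\leq m<r,
\end{align}
together with the mirror relations for negative $m$ when $n=3$. Up to a constant, the only solution is \eqref{Q}. None of its coefficients with $j\geq L$ vanishes.

Now suppose that $V$ is larger than $\cG$. Steps that lower $|m|$ never vanish, so $V$ contains a harmonic with $|m|=r+1$. Take $h$ in this harmonic, and take $f\in U$ in the neighbouring harmonic with $|m|=r$. Writing the argument from $U$ first, invariance requires
\be
Q(\mathsf{B}f,h)+Q(f,\mathsf{B}h)=0 .
\ee
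The first term vanishes, because $U$ has no harmonic with $|m|=r+1$. For suitable $h$ and $\mathsf{B}$, the field $\mathsf{B}h$ has a non-zero component with $|m|=r$. Since $\beta_{jm}\neq0$, the second term is non-zero for some $f$. This contradiction shows that $V=\cG$.

Conversely, the $\beta_{jm}$ grow polynomially in $j$, and $\cD^{L-r}$ has a pseudodifferential inverse on $\cG$ because its symbol is injective. So \eqref{Q} defines a soft-charge. It is invariant under the Lie algebra by the recursion above, and hence under the connected group. Since all $\beta_{jm}$ with $j\geq L$ are non-zero, the values of $Q$ determine all $f'_{jm}$ with $j\geq L$. This determines $S$ for $s\leq l$, and $\cD^{s-l}S$ for $s>l$. Theorem 3 is proved.

\medskip
As a check, take the superrotation charge of \cite{BP} in $D=6$. Its density is $O_a=\pa^2\pa_a\pa_b\pa_cS_{bc}-\frac34\pa^4\pa_bS_{ab}$. Substitute $S_{ab}=\pa_a\xi_b+\pa_b\xi_a-\frac12\delta_{ab}\,\pa\cdot\xi$, and split $\xi$ into its longitudinal and transverse parts. The result is
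\be
O_a=\tfrac38\,\pa^6\big(\xi^{\parallel}_a-2\,\xi^{\perp}_a\big).
\ee
For $n=4$ and $L=2$, equation \eqref{Q} gives $\beta_{j0}\sim j^6$ and $\beta_{j1}/\beta_{j0}=-2$, in agreement.

The case $s>l$ shows a difference between four and higher dimensions. In $D=4$ the soft-charges of the $w_{1+\infty}$ tower are $\int\tau\,\pa_z^{s+2}S_{\bar z\bar z}^{(s)}$, where $\tau$ is an arbitrary field of dimension $-1$ and spin $s$ \cite{FPR,CP}. For $D\geq5$ and $s\geq3$, Theorem 3 shows that no Lorentz covariant soft-charge, local or not, is defined for all such $\tau$. The parameter must itself be pure-gauge. The same holds for photons with $s\geq2$.

\section{Comparison with \cite{BP} and other work}

In \cite{BP} the decoupling rule was proposed as a universal property. It was checked against the leading soft photon and graviton theorems in even $D$, and against the subleading soft graviton theorem in $D=6$, with scalar hard particles. Theorems 1 and 2 derive both halves of the rule for all $(s,l,D)$, under the stated hypotheses.

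The same paper conjectured that its decoupling equation $O_{abc}=0$ for the leading soft graviton is necessary for Lorentz invariance of the supertranslation Ward identity. This follows from the case $(s,l)=(0,2)$ of Theorem 3. The paper also pointed out that the second-order equation $\tilde O_{ab}=0$ of \cite{BPP} is weaker than $O_{abc}=0$. That is true locally. On the whole of $S^4$, however, the solutions of either equation form a proper non-zero invariant subspace, and by the Lemma both equal $\cG$. For the leading soft operators in $D=6$, with a soft-charge assumed to be local, \cite{BPP} had reached the pure-gauge form by using fall-off conditions. Theorem 3 covers all $D\geq5$, all spins and orders, and non-local charges.

Kapec and Mitra \cite{KM} read off the flatness conditions for the leading soft photon, gluon and graviton from the soft-theorems in any dimension. Pano, Puhm and Trevisani \cite{PPT} classified the primary descendants in any dimension and matched them to the leading soft-theorems and to the subleading soft graviton theorem. So the decoupling equations in these cases are known, and we claim only their uniform derivation from \eqref{loc}. For $s=l$, the form of the relevant descendant was left open in \cite{PPT}, and its apparent absence in odd dimensions was noted as a puzzle. Theorem 2 shows that no identically vanishing combination exists at this order in any dimension. Theorem 3 shows that a unique covariant charge nevertheless exists, in odd and even $D\geq5$, and that it determines the full soft matrix element. For $s=0$, the logarithmic potential and the conformally invariant operator behind \eqref{Q} also appear in the representation theory of asymptotic symmetry groups \cite{BHMP,DH}.

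Several of our tools are borrowed. Trading $\e$ for $-q/t$ under a complex shift is the Ward identity argument of Arkani-Hamed and Kaplan \cite{AHK}. Complex shifts were used to derive soft-theorems in \cite{CS,EJN}. The closest precedent for \eqref{pf} is the four-dimensional contour argument of Himwich and Pate \cite{HP}. Partial soft-theorems at all orders were found in \cite{HS,LLZ}. In $D=4$ their universal part was isolated with primary descendants in \cite{HP,CP}. Equation \eqref{A} does this in any dimension and for arbitrary three-point couplings. The Lemma is not new, and its proof below follows the method of Branson, \'Olafsson and \O rsted \cite{BOO}. The numbers $\beta_{jm}$ are eigenvalues of the suitably normalised shadow transform, which that method also computes.

To our knowledge, the new results are the general formulas \eqref{rho}--\eqref{cons}, the completeness statement of Theorem 2, and the necessity and uniqueness statements of Theorem 3.

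\section{Appendix}

\subsection{Notation and conventions}\label{conv}

The metric is mostly plus, and
\be
q(x)=(1+x^2,\,2x,\,1-x^2),\qquad \e(x,e)=e\cdot\pa_x\,q(x),\qquad e^2=0 .
\ee
Then $q^2=q\cdot\e=\e^2=0$. A symmetric traceless tensor is encoded by $S(x,e)=S_{a_1\dots a_l}(x)\,e^{a_1}\cdots e^{a_l}=S(q(x),\e(x,e))$. For $n=2$ we use $z=x^1+ix^2$, and the two null directions of $e$ are the two helicities.

We choose the frame so that no massless hard particle points towards $x=\infty$. Then $p_k\cdot q(x)$ is a non-zero multiple of $y_k^2+|x-x_k|^2$, where $y_k>0$ for a massive particle and $y_k=0$ for a massless one.

\subsection{Symmetry transformations}\label{symm}

The facts in this subsection are standard \cite{Dobrev,PTY,PPT}. Let $E=q\cdot\pa_\e$, so that \eqref{ward} reads $ES=0$. Since $[E,\cD]=q\cdot\pa_q-\e\cdot\pa_\e$, any $\xi\in\cE(l,s)$ satisfies
\be
E\,\cD^\kappa\xi=\kappa\,(l-s-\kappa)\,\cD^{\kappa-1}\xi .
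\ee
So for $s<l$ the operator $\cD^{l-s}$ maps $\cE(l,s)$ covariantly to $\cE(s,l)$. Exchanging $s$ and $l$ gives the null-state of Case-A.

Conversely, suppose that a primary of dimension $\delta<1-s$ and $SO(n)$ highest weight $(R_1,R_2,\dots)$ has a primary descendant of dimension $1-s$ and spin $l$. All Casimir operators agree on the two. By Harish-Chandra's theorem, the lists
\be
\big(\tfrac n2-\delta,\ R_1+\tfrac n2-1,\ R_2+\tfrac n2-2,\dots\big),\qquad \big(s+\tfrac n2-1,\ l+\tfrac n2-1,\ \tfrac n2-2,\dots\big)
\ee
agree up to permutations and signs. The entry $\frac n2-\delta$ exceeds $s+\frac n2-1$, so it must equal $l+\frac n2-1$. Thus $s<l$ and $\delta=1-l$, and the remaining entries say that the primary has spin $s$. The only way to raise the spin by $l-s$ with $l-s$ derivatives is $\cD^{l-s}$.

\subsection{Invariant subspaces}\label{sub}

Here we prove the Lemma. Let $\chi$ be a Cartesian component of $\hat x\in S^n$. In an orthonormal frame, the corresponding boost acts on a primary of dimension $\Delta=1-s$ by
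\be
\mathsf{B}=\Delta\chi-\nabla^a\chi\,\nabla_a=\Big(\Delta-\frac n2\Big)\chi+\frac12\,[-\nabla^2,\chi].
\ee
There is no spin term because $\nabla_a\nabla_b\chi$ is symmetric. The second form uses $\nabla^2\chi=-n\chi$. On $H_{jm}$, the operator $-\nabla^2$ is the difference of the $SO(n+1)$ and $SO(n)$ Casimirs,
\be
-\nabla^2=j(j+n-1)+m(m+n-3)-l(l+n-2).
\ee

Multiplication by the vector $\hat x$ changes at most one label, by one unit. For $n\geq3$ it has no diagonal part, because $\hat x$ is odd under the antipodal map and each $H_{jm}$ has definite parity. Between neighbouring harmonics, $\mathsf{B}$ therefore equals multiplication by $\chi$ times the following factors:
\be\label{steps}
\begin{aligned}
j\to j+1:&\quad j+1-s, &\qquad j+1\to j:&\quad -(j+s+n-1),\\
m\to m+1:&\quad m-s, &\qquad m+1\to m:&\quad -(m+s+n-2).
\end{aligned}
\ee
Here $m\geq0$. For $n=3$ the steps between $-m$ and $-m-1$ have the same factors.

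We must check that multiplication by $\hat x$ does connect every pair of neighbours. Let $u,w\in\mathbb{C}^{n+1}$ span a null plane, and let $e$ be a null vector tangent to the sphere at $\hat x$. A highest weight vector of $H_{jm}$ is
\be
Y_{jm}=(u\cdot\hat x)^{j-l}\,(u\cdot e)^{l-m}\,\big[(u\cdot\hat x)(w\cdot e)-(w\cdot\hat x)(u\cdot e)\big]^m .
\ee
For $n=3$ the two families of null planes give the two signs of $m$. Direct differentiation gives
\begin{align}
(u\cdot\hat x)\,Y_{jm}&=Y_{j+1,m},\\
(u\cdot\hat x)\,(w\cdot\pa_u)Y_{jm}-(j-m)(w\cdot\hat x)\,Y_{jm}&=(l-m)\,Y_{j,m+1}.
\end{align}
The field $(w\cdot\pa_u)Y_{jm}$ is an infinitesimal rotation of $Y_{jm}$, so it lies in $H_{jm}$. Hence multiplication by $\hat x$ makes both upward steps whenever the target harmonic exists. It is self-adjoint, so it also makes both downward steps.

A closed invariant subspace is the closed span of the harmonics it contains, since projection onto a harmonic is a weighted average over rotations. By \eqref{steps}, a boost can always step down when $n\geq3$. It can always step up, except from $j=s-1$ to $j=s$ and from $|m|=s$ to $|m|=s+1$. The first exception lies in the range $j\geq l\geq|m|$ only if $s>l$, and the second only if $s<l$. This proves (a), (b) and (c).

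For (d), the kernel of $\cD^{l-s}$ is a proper invariant subspace of $\cE(l,s)$. It contains the harmonics with $j<l$, because these do not occur in $\cE(s,l)$. By (a), the kernel is $\cF$. The remaining harmonics, with $j\geq l$ and $|m|\leq s$, are mapped onto those of $\cG$. The symbol of $\cD^{l-s}$ at a real covector $k\neq0$ is multiplication by $(e\cdot k)^{l-s}$, which is injective. So the image is closed and equals $\cG$.

For $n=2$ and fixed helicity, there is only the label $j\geq l$. The highest weight vectors are $(u\cdot\hat x)^{j-l}(u\cdot e)^l$, and $-\nabla^2=j(j+1)-l^2$. The first line of \eqref{steps} still applies, and a diagonal term does not affect invariant subspaces. The only step that can vanish is from $j=s-1$ to $j=s$. This gives the statements used in section \ref{four}.

\begin{thebibliography}{99}

\bibitem{BP} S.~Banerjee and P.~Pandey, \emph{Conformal properties of soft-operators - 2 : Use of null-states}, arXiv:1906.01650.

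\bibitem{BPP} S.~Banerjee, P.~Pandey and P.~Paul, \emph{Conformal properties of soft-operators - 1 : Use of null-states}, arXiv:1902.02309.

\bibitem{Sen} A.~Sen, \emph{Subleading soft graviton theorem for loop amplitudes}, arXiv:1703.00024.

\bibitem{SahooSen} B.~Sahoo and A.~Sen, \emph{Classical and quantum results on logarithmic terms in the soft theorem in four dimensions}, arXiv:1808.03288.

\bibitem{Sahoo} B.~Sahoo, \emph{Logarithmic soft photon theorem and waveform tails in higher dimensions}, arXiv:2608.03747.

\bibitem{FPR} L.~Freidel, D.~Pranzetti and A.-M.~Raclariu, \emph{Higher spin dynamics in gravity and $w_{1+\infty}$ celestial symmetries}, arXiv:2112.15573.

\bibitem{CP} M.~Charbonnier and J.~Peraza, \emph{Higher-spin algebras from soft theorems I: the wedge condition}, arXiv:2605.07864.

\bibitem{Hirai} T.~Hirai, \emph{On irreducible representations of the Lorentz group of $n$-th order}, Proc. Japan Acad. {\bf 38} (1962) 258.

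\bibitem{Dobrev} V.~K.~Dobrev, G.~Mack, V.~B.~Petkova, S.~G.~Petrova and I.~T.~Todorov, \emph{Harmonic Analysis on the $n$-Dimensional Lorentz Group and Its Application to Conformal Quantum Field Theory}, Lect. Notes Phys. {\bf 63} (1977).

\bibitem{Weinberg} S.~Weinberg, \emph{Infrared photons and gravitons}, Phys. Rev. {\bf 140} (1965) B516.

\bibitem{CS} F.~Cachazo and A.~Strominger, \emph{Evidence for a new soft graviton theorem}, arXiv:1404.4091.

\bibitem{Low} F.~E.~Low, \emph{Bremsstrahlung of very low-energy quanta in elementary particle collisions}, Phys. Rev. {\bf 110} (1958) 974.

\bibitem{KM} D.~Kapec and P.~Mitra, \emph{Shadows and soft exchange in celestial CFT}, arXiv:2109.00073.

\bibitem{PPT} Y.~Pano, A.~Puhm and E.~Trevisani, \emph{Symmetries in celestial CFT$_d$}, arXiv:2302.10222.

\bibitem{BHMP} X.~Bekaert, Y.~Herfray, L.~Mele and N.~Parrini, \emph{A geometrical invitation to BMS group theory}, arXiv:2602.12965.

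\bibitem{DH} L.~Donnay and Y.~Herfray, \emph{Infrared physics of QED and gravity from representation theory}, arXiv:2603.06297.

\bibitem{AHK} N.~Arkani-Hamed and J.~Kaplan, \emph{On tree amplitudes in gauge theory and gravity}, arXiv:0801.2385.

\bibitem{EJN} H.~Elvang, C.~R.~T.~Jones and S.~G.~Naculich, \emph{Soft photon and graviton theorems in effective field theory}, arXiv:1611.07534.

\bibitem{HP} E.~Himwich and M.~Pate, \emph{$w_{1+\infty}$ in 4D gravitational scattering}, arXiv:2312.08597.

\bibitem{HS} Y.~Hamada and G.~Shiu, \emph{Infinite set of soft theorems in gauge-gravity theories as Ward-Takahashi identities}, Phys. Rev. Lett. {\bf 120} (2018) 201601.

\bibitem{LLZ} Z.-Z.~Li, H.-H.~Lin and S.-Q.~Zhang, \emph{Infinite soft theorems from gauge symmetry}, Phys. Rev. D {\bf 98} (2018) 045004.

\bibitem{BOO} T.~Branson, G.~\'Olafsson and B.~\O rsted, \emph{Spectrum generating operators and intertwining operators for representations induced from a maximal parabolic subgroup}, J. Funct. Anal. {\bf 135} (1996) 163.

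\bibitem{PTY} J.~Penedones, E.~Trevisani and M.~Yamazaki, \emph{Recursion relations for conformal blocks}, arXiv:1509.00428.

\end{thebibliography}

\end{document}
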